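# Vector-valued variational inequalities from one identity and one Hölder inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main theorems of Hong and Ma on $q$-variation in Banach spaces of martingale cotype. For symmetric diffusion semigroups, all time derivatives are controlled by iterating the identity $2(1-z)=(1-z^2)+(1-z)^2$. This replaces renorming, analyticity criteria, fractional integrals and functional calculus, and it needs no interpolation hypothesis on the Banach space. For Euclidean averages, one weighted Hölder inequality, applied to all radii at once, gives the strong and the weak type estimates.

## 1. Results and earlier proofs

Let $X$ be a Banach space. For an $X$-valued function $u$ on a subset of $\mathbb R$, put
$$\|u\|_{V_q}=\sup_{N\ge0,\ t_0<\dots<t_N}\Big(\|u(t_0)\|^q+\sum_{j=1}^N\|u(t_j)-u(t_{j-1})\|^q\Big)^{1/q}.$$
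This norm decreases as $q$ increases, and it dominates $\sup_t\|u(t)\|$.

The space $X$ has *martingale cotype* $r\in[2,\infty)$ if $\sum_n\|f_n-f_{n-1}\|_r^r\le C\sup_n\|f_n\|_r^r$ for all $X$-valued martingales.

A *symmetric diffusion semigroup* on a $\sigma$-finite space $\Omega$ consists of positive operators $T_t$ with $T_t1=1$ that are contractive on every $L^p(\Omega)$, and self-adjoint and strongly continuous on $L^2(\Omega)$.

**Theorem 1.** *Let $X$ have martingale cotype $r$, let $(T_t)$ be a symmetric diffusion semigroup, and let $1<p<\infty$. For $f\in L^p(\Omega;X)$, the family $(T_tf)_{t>0}$ has a version with smooth paths, and*
$$\big\|(t^m\partial_t^mT_tf)_{t>0}\big\|_{L^p(V_q)}\lesssim\|f\|_p$$
*for every integer $m\ge0$ and every $q>r$. For $m\ge1$ one may also take $q=r$. The constant depends only on $p,q,r,m$ and $X$.*

Let $K\subset\mathbb R^d$ be a bounded open convex set containing $0$, for instance a ball or a cube. Put
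$$A_tf(x)=\frac1{|tK|}\int_{x+tK}f,\qquad Af(x)=(A_tf(x))_{t>0},\qquad \mathcal Vf(x)=\|Af(x)\|_{V_q}.$$

**Theorem 2.** *Let $X$ have martingale cotype $r$ and let $r<q\le\infty$. Then for all $1<p<\infty$, all $\lambda>0$ and all cubes $Q$,*
$$\|\mathcal Vf\|_p\lesssim\|f\|_p,\tag{1}$$
$$|\{\mathcal Vf>\lambda\}|\lesssim\|f\|_1/\lambda,\tag{2}$$
$$\frac1{|Q|^2}\int_Q\int_Q\|Af(x)-Af(y)\|_{V_q}\,dx\,dy\lesssim\|f\|_\infty.\tag{3}$$
*Moreover, for an arbitrary Banach space $X$ and $1<q<\infty$, the bound (1) for one exponent $p_0\in(1,\infty)$ implies all of (1)–(3).*

In particular, $\|\mathcal Vf\|_{BMO}\lesssim\|f\|_\infty$ for bounded, compactly supported $f$.

These statements contain the two main results of Hong and Ma [HM, Theorems 5.2 and 2.1]. Their semigroup theorem assumes in addition that $X$ is an interpolation space between a Hilbert space and a space of finite martingale cotype. Their ergodic theorem follows by the usual transference, which we include in Section 5.

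### The simplest earlier proofs known to me

**Semigroups.** The case $m=0$ follows directly from the martingale inequality and Rota's dilation; see Jones–Reinhold [JR] and Mirek–Stein–Zorin-Kranich [MSZ]. We keep that argument.

The difficulty lies in $m\ge1$. The shortest known route uses Xu's Littlewood–Paley–Stein inequality, which also removed the interpolation hypothesis [X1, Theorem 2 and Remark 4]. Besides martingale inequalities and Rota's dilation, its proof uses:

1. Pisier's renorming theorem and his bound $\sup_t\|I-T_t\|<2$ [P1];
2. Kato's characterization of holomorphic semigroups [K];
3. a telescoping argument of Hytönen and Naor [HN], which gives the case $p=r$;
4. a Littlewood–Paley inequality for ergodic means [MTX];
5. analytic interpolation of fractional integrals of complex order, to reach $p\ne r$.

The later work [HL, X2] improves constants or treats more general semigroups, and it also relies on analyticity on $L^p(\Omega;X)$. The recent martingale-free variational estimates of [LMWW] are Hilbert space results on $L^2$.

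**Averages.** The proof in [HM] follows [JKRW, JRW]. It separates long and short variations and proves three estimates for each. The most economical version of this method that I know is due to Krause and Zorin-Kranich [KZ], for scalar and $\ell^s$-valued functions with weights. It estimates each dyadic block of radii against each martingale difference and then sums over both scales.

### What is new

The contribution is the proofs.

* In Section 3, a scalar recursion replaces all five items above. It treats every $p$ and every $m\ge1$ together, and it reproves Xu's inequality [X1, Theorem 2(i)] along the way. The underlying polynomial identity is familiar from the elementary proof of the zero–one law for semigroups, which I recall being attributed to Coulhon. Starting from lacunary differences is an idea of [HN].
* In Section 4, we bound the full variation of the averages minus the dyadic martingale pointwise, by one sum over cubes. There is no long/short splitting and no almost-orthogonality lemma. The weighted Hölder device comes from [JRW, Lemma 4.2] and [KZ, §2], where it is applied to disjoint cubes and one dyadic block of radii. The new point is that weights depending on the position of $x$ relative to the cube handle nested cubes and all radii simultaneously.

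## 2. Tools

### Quoted results

We use the following two results, both of which are also inputs to [HM].

**Martingale inequalities** (Pisier [P2, Theorem 10.59], Pisier–Xu [PX], and Doob's inequality). If $X$ has martingale cotype $r$, $q>r$ and $1<p<\infty$, then every monotone sequence of conditional expectations satisfies
$$\|(E_jf-E_{j+1}f)_j\|_{L^p(\ell^r)}\lesssim\|f\|_p,\qquad \|(E_jf)_j\|_{L^p(V_q)}\lesssim\|f\|_p.\tag{4}$$

**Rota's dilation** [S1, Chapter IV, §4]. For a symmetric diffusion semigroup and $h>0$, one can write $T_{nh}=PE_nJ$ for all $n\ge1$. Here $(E_n)$ is a decreasing sequence of conditional expectations on another measure space, and $J,P$ are positive contractions between the $L^p$ spaces.

We also use these textbook facts [BL, S2]:

* a positive contraction on $L^p$ extends contractively to $L^p(Y)$ for every Banach space $Y$;
* the Riesz–Thorin theorem for the spaces $L^p(\ell^s(X))$, after complexifying $X$ if necessary;
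* the Marcinkiewicz theorem and the Calderón–Zygmund decomposition;
* the Hardy–Littlewood and Fefferman–Stein maximal inequalities.

### The Hölder inequality

**Lemma 3.** *Let $1<q<\infty$, and let $u=\sum_iu_i$ converge absolutely at each point. Suppose that numbers $w_i>0$ satisfy $\sum_{i:\,u_i(t)\ne0}w_i\le W$ for every $t$. Then*
$$\|u\|_{V_q}^q\le(2W)^{q-1}\sum_iw_i^{1-q}\|u_i\|_{V_1}^q.$$

*Proof.* Fix $t_0<\dots<t_N$. Write $\Delta_0u=u(t_0)$ and $\Delta_ju=u(t_j)-u(t_{j-1})$. The indices $i$ with $\Delta_ju_i\neq0$ have total weight at most $2W$. Hence Hölder's inequality gives
$$\|\Delta_ju\|^q\le(2W)^{q-1}\sum_iw_i^{1-q}\|\Delta_ju_i\|^q.$$
Sum over $j$ and use $\sum_j\|\Delta_ju_i\|^q\le\|u_i\|_{V_1}^q$. ∎

## 3. Proof of Theorem 1

For any $0<t_0<\dots<t_N$ and $q>r$, we have
$$\|(T_{t_j}f-T_{t_{j+1}}f)_j\|_{L^p(\ell^r)}\lesssim\|f\|_p,\qquad \|(T_{t_j}f)_j\|_{L^p(V_q)}\lesssim\|f\|_p.\tag{5}$$
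For rational times this follows from (4) and Rota's dilation, because $P$ is contractive on $L^p(\ell^r)$ and $L^p(V_q)$. General times follow by strong continuity. The scalar case of the second bound contains the maximal inequality $\|\sup_j|T_{t_j}\varphi|\|_p\lesssim\|\varphi\|_p$.

Until Step 4, let $f$ be an integrable simple function. Then $T_tf$ has a version with smooth paths. This is only a statement about scalar $L^2$ functions, where it follows from the spectral theorem [S1, p. 72]. Put
$$u_m(t)=t^m\partial_t^mT_tf.$$
The case $m=0$ follows from (5) by monotone convergence over finite sets of rational times.

For $m\ge1$, consider the differences
$$D_n(t)=T_t-T_{t+2^{-n}t}\qquad(n\ge0,\ t>0).$$
Let $a_n$ be the supremum, over all finite sequences of times $t_k>0$, of the norm of the diagonal operator
$$(g_k)_k\longmapsto(D_n(t_k)g_k)_k\tag{6}$$
on $L^p(\ell^r(X))$. By monotone convergence, the same bound holds for infinite sequences.

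### Step 1. A crude estimate: $\sum_na_n<\infty$

By positivity and symmetry, for $\varphi\ge0$,
$$\sup_k\|T_{t_k}g_k\|\le\sup_kT_{t_k}\Big(\sup_i\|g_i\|\Big),\qquad \int\varphi\sum_k\|T_{t_k}g_k\|\le\int\Big(\sup_kT_{t_k}\varphi\Big)\sum_k\|g_k\|.$$
The maximal inequalities on $L^p$ and $L^{p'}$ therefore show that (6) has norm $O(1)$ on both $L^p(\ell^\infty)$ and $L^p(\ell^1)$.

On $L^p(\ell^p)=\ell^p(L^p)$, its norm is at most $\sup_t\|D_n(t)\|_{L^p(X)\to L^p(X)}$. To estimate this, put $N=2^n$, $h=t/N$ and $e_j=T_{jh}g-T_{(j+1)h}g$. For $1\le j\le N$ we have $D_n(t)g=T_{(N-j)h}e_j$, so $\|D_n(t)g\|_p\le\|e_j\|_p$. With $\sigma=\max(p,r)$, Minkowski's inequality and (5) give
$$N^{1/\sigma}\|D_n(t)g\|_p\le\|(e_j)_{j=1}^N\|_{\ell^\sigma(L^p)}\le\|(e_j)_{j=1}^N\|_{L^p(\ell^r)}\lesssim\|g\|_p.$$
Thus (6) has norm $O(2^{-n/\sigma})$ on $L^p(\ell^p)$.

Since $r\in(1,p]$ or $r\in[p,\infty)$, the Riesz–Thorin theorem yields $a_n\lesssim2^{-\varepsilon n}$ for some $\varepsilon=\varepsilon(p,r)>0$.

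### Step 2. The estimate improves itself

Substitute $z=T_{2^{-n}t}$ in $2(1-z)=(1-z^2)+(1-z)^2$ and multiply by $T_{2t}$. The result is
$$\boxed{\,2D_{n+1}(2t)=D_n(2t)+D_n(t)^2.\,}\tag{7}$$

Fix $s>0$ and put
$$b_n=\big\|(D_n(2^ks)f)_{k\in\mathbb Z}\big\|_{L^p(\ell^r)}.$$
Since $D_0(t)=T_t-T_{2t}$, (5) gives $b_0\lesssim\|f\|_p$. Doubling the times $2^ks$ only shifts the index $k$, so (7) gives
$$2a_{n+1}\le(1+a_n)a_n,\qquad 2b_{n+1}\le(1+a_n)b_n.$$
The product $\prod_n(1+a_n)$ converges by Step 1. Hence
$$2^na_n\le C,\qquad 2^nb_n\le C\|f\|_p,$$
with $C$ independent of $n$ and $s$.

Using the second bound once and the first $m-1$ times, we get
$$\big\|\big((2^nD_n(2^ks))^mf\big)_k\big\|_{L^p(\ell^r)}\le C^m\|f\|_p.$$
With $h=2^{-n}t$, the expression
$$(2^nD_n(t))^mf=t^mh^{-m}(I-T_h)^mT_{mt}f$$
is an $m$-th difference quotient of a smooth path. It converges pointwise to $(-1/m)^mu_m(mt)$ as $n\to\infty$. Apply Fatou's lemma and replace $s$ by $s/m$ to obtain
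$$\sup_{s>0}\big\|(u_m(2^ks))_{k\in\mathbb Z}\big\|_{L^p(\ell^r)}\le(Cm)^m\|f\|_p\qquad(m\ge1).\tag{8}$$

### Step 3. From samples to variation

Let $v_k=u_m\mathbf 1_{[2^k,2^{k+1})}$. Since $tu_m'=mu_m+u_{m+1}$, the fundamental theorem of calculus gives
$$\|v_k\|_{V_1}\lesssim_m\int_1^2\big(\|u_m(2^ks)\|+\|u_{m+1}(2^ks)\|\big)\,ds.$$
Apply Lemma 3 with all weights equal to $1$, then Minkowski's integral inequality, then (8):
$$\|u_m\|_{L^p(V_r)}\le2\,\big\|(\|v_k\|_{V_1})_k\big\|_{L^p(\ell^r)}\lesssim\|f\|_p.\tag{9}$$
This proves the estimate for $m\geq1$ and all $q\ge r$.

### Step 4. General $f$

Write $f=\sum_jf_j$ with $f_j$ simple and $\sum_j\|f_j\|_p\le2\|f\|_p$. For each admissible pair $m,q$, the function
$$\sum_j\|(t^m\partial_t^mT_tf_j)_t\|_{V_q}$$
has $L^p$ norm $O(\|f\|_p)$. The $V_q$ norm dominates the supremum. So, for almost every $\omega$, the series $\sum_jT_tf_j(\omega)$ converges locally uniformly in $t$, together with all its derivatives. Its sum is a smooth version of $T_tf$ and satisfies the required bounds. ∎

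**Remark.** Since $\int_0^\infty\|u_m(t)\|^r\frac{dt}t\le\sum_k\|v_k\|_{V_1}^r$, the estimate (9) also proves Xu's inequality
$$\Big\|\Big(\int_0^\infty\|t^m\partial_t^mT_tf\|^r\,\frac{dt}t\Big)^{1/r}\Big\|_p\lesssim\|f\|_p\qquad(m\ge1).$$

## 4. Proof of Theorem 2

The left sides of (1)–(3) decrease as $q$ increases, so we assume $1<q<\infty$. It suffices to prove (1) on a dense subspace, because $f_n\to f$ in $L^p$ implies $\mathcal Vf\le\liminf_n\mathcal Vf_n$ pointwise.

After rescaling, $B(0,c)\subset K\subset B(0,1)$ for some $c\in(0,1]$. Let $k_t=\mathbf 1_{tK}/|tK|$. We use three elementary facts.

* **(a)** For $0<\ell\le t$, the $\ell$-neighbourhood of $\partial(tK)$ has measure $O(\ell t^{d-1})$. Indeed, it lies in $(t+2\ell/c)K\setminus(t-2\ell/c)_+K$, up to a null set.
* **(b)** $\|Ag(x)\|_{V_1}\lesssim\int\|g(y)\|\,|y-x|^{-d}\,dy$. Indeed, $t\mapsto k_t(z)$ vanishes up to some time $\ge|z|$ and equals $|K|^{-1}t^{-d}$ afterwards.
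* **(c)** $\|A_tg(x)-A_sg(x)\|\le2d\log(t/s)\,\|g\|_\infty$ for $s<t$. Indeed, $\|k_t-k_s\|_1=2(1-(s/t)^d)$.

For a cube $Q$, let $\ell_Q$ be its diameter, and put $\rho_Q(x)=\operatorname{dist}(x,Q)/\ell_Q$. Call $Q$ *far* from $x$ if $\rho_Q(x)\ge1$, and *near* $x$ otherwise.

**Lemma 4.** *For each dyadic cube $Q$, let $h_Q$ be supported in $Q$ and have integral zero. Assume $\sum_Q\|h_Q\|_1<\infty$, and put $\beta_Q=\|h_Q\|_1/|Q|$. Then*
$$\Big\|\sum_{Q\text{ far from }x}Ah_Q(x)\Big\|_{V_q}^q\lesssim\sum_{Q\text{ far from }x}\beta_Q^q\,\rho_Q(x)^{-d-(q-1)/2}.\tag{10}$$
*The integral of the right side over $\mathbb R^d$ is $O\big(\sum_Q\beta_Q^q|Q|\big)$.*

*Proof.* Apply Lemma 3 to $u_Q=Ah_Q(x)$ with the weights $w_Q=\rho_Q(x)^{1/2-d}$. By (b), $\|u_Q\|_{V_1}\lesssim\beta_Q\rho_Q(x)^{-d}$. This gives (10) once we check that $W=O(1)$.

Suppose $u_Q(t)\ne0$. Since $h_Q$ has integral zero, $Q$ meets $\partial(x+tK)$. As $Q$ is far from $x$,
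$$\ell_Q\le\operatorname{dist}(x,Q)\le t,\qquad ct\le2\operatorname{dist}(x,Q).$$
Hence $w_Q\lesssim(\ell_Q/t)^{d-1/2}$. By (a), there are $O((t/\ell)^{d-1})$ such cubes of diameter $\ell$. Their total weight is therefore at most a constant times
$$\sum_{\ell\le t}(\ell/t)^{1/2}\lesssim1,$$
where $\ell$ runs over the dyadic diameters. The last assertion of the lemma follows by scaling, since $q>1$. ∎

### The bound (1) for $p=q$

Let $f=\sum_Qh_Q$ be a finite Haar sum: each $h_Q$ is supported in the dyadic cube $Q$, has integral zero, and is constant on the children of $Q$. Such sums are dense in $L^q(\mathbb R^d;X)$.

The dyadic martingale of $f$, indexed by scale, is $E_tf=\sum_{\ell_Q>t}h_Q$. Thus
$$A_tf(x)-E_tf(x)=\sum_Qu_Q(t),\qquad u_Q(t)=A_th_Q(x)-\mathbf 1_{\{t<\ell_Q\}}h_Q(x).$$
For far cubes $h_Q(x)=0$, so Lemma 4 handles their contribution.

For a near cube, let $\delta_Q(x)\ell_Q$ be the distance from $x$ to the boundaries of the children of $Q$. Outside a null set of $x$, we have $0<\delta_Q<1$. The function $u_Q(t)$ vanishes in two ranges:

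* for $t\le\delta_Q\ell_Q$, because $h_Q$ is then constant on $x+tK$;
* for $t\ge2\ell_Q/c$, because then $Q\subset x+tK$.

By (c) and the bound $\|h_Q\|_\infty\le2^d\beta_Q$, it follows that
$$\|u_Q\|_{V_1}\lesssim\beta_Q\log(2/\delta_Q).$$

Take $w_Q=\delta_Q^{1/q}$. If $u_Q(t)\ne0$, then $\ell_Q>ct/2$ and $w_Q\le(t/\ell_Q)^{1/q}$. There are $O(1)$ near cubes of each size, so again $W=O(1)$. Lemma 3 gives
$$\Big\|\sum_{Q\text{ near }x}u_Q\Big\|_{V_q}^q\lesssim\sum_{Q\text{ near }x}\beta_Q^q\,\delta_Q(x)^{1/q-1}\log^q\frac2{\delta_Q(x)}.\tag{11}$$
Since $|\{\delta_Q<\eta\}|\lesssim\eta|Q|$ for $0<\eta\le1$, the term indexed by $Q$ has integral $O(\beta_Q^q|Q|)$.

Integrating (10) and (11), we obtain
$$\int\|Af-Ef\|_{V_q}^q\lesssim\sum_Q\beta_Q^q|Q|\le\int\sum_Q\|h_Q\|^q\le\int\|Ef\|_{V_q}^q.$$
The last step holds because the nonzero $h_Q(x)$ are, up to sign, the jumps of $t\mapsto E_tf(x)$. Now (4) gives $\|\mathcal Vf\|_q\lesssim\|f\|_q$.

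This was the only use of cotype in this section. **From now on, $X$ is arbitrary and (1) is assumed for one exponent $p_0\in(1,\infty)$.**

### The weak type bound (2)

Take the Calderón–Zygmund decomposition $f=g+b$, $b=\sum_Qh_Q$, using the maximal dyadic cubes on which the average of $\|f\|$ exceeds $\lambda$. Each $h_Q$ is supported in $Q$ and has integral zero, and
$$\|g\|_{p_0}^{p_0}\lesssim\lambda^{p_0-1}\|f\|_1,\qquad\beta_Q\lesssim\lambda,\qquad\sum_Q|Q|\le\|f\|_1/\lambda.$$
The $L^{p_0}$ bound gives $|\{\mathcal Vg>\lambda/2\}|\lesssim\|f\|_1/\lambda$.

The set $G=\bigcup_Q\{\rho_Q<1\}$ has measure $O(\|f\|_1/\lambda)$. Outside $G$, all the selected cubes are far, so Lemma 4 gives
$$\int_{G^c}(\mathcal Vb)^q\lesssim\lambda^q\sum_Q|Q|\le\lambda^{q-1}\|f\|_1.$$
Chebyshev's inequality now proves (2).

### The oscillation bound (3)

Let $\|f\|_\infty\le1$ and $\ell=\ell_Q$. Make the usual splitting $f=f_1+f_2$ with $f_1=f\mathbf 1_{\{\rho_Q<1\}}$. The mean of $\mathcal Vf_1$ over $Q$ is at most $|Q|^{-1/p_0}\|\mathcal Vf_1\|_{p_0}\lesssim1$.

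For $x,y\in Q$, put $u(t)=A_tf_2(x)-A_tf_2(y)$. Then $u(t)=0$ for $t\le\ell$, and (a) gives $\|u(t)\|\lesssim\ell/t$ for $t\geq\ell$. Combining this with (c), for $\ell\le s<t$ we get
$$\|u(t)-u(s)\|^q\lesssim\Big(\frac{\min(\ell,t-s)}s\Big)^q\lesssim\ell^{q-1}\int_s^t\frac{d\tau}{\tau^q}.$$
Summing along any increasing sequence gives $\|u\|_{V_q}\lesssim1$. This proves (3).

### The bound (1) for all $p$

For $1<p<p_0$, apply the Marcinkiewicz theorem to $\mathcal V$.

For $p>p_0$, let $\mathcal Sf(z)$ be the supremum of the left side of (3) over all cubes containing $z$. The operator $\mathcal S$ is sublinear, and for $f\in L^{p_0}$,
$$M^\#(\mathcal Vf)\le\mathcal Sf\le2M(\mathcal Vf),$$
where $M$ and $M^\#$ are the Hardy–Littlewood and sharp maximal operators. Thus $\mathcal S$ is bounded on $L^{p_0}$. It is bounded on $L^\infty$ by (3), and hence on $L^p$.

The Fefferman–Stein inequality states that $\|F\|_p\lesssim\|M^\#F\|_p$ for $F\in L^{p_0}$. It gives (1) on the dense subspace $L^{p_0}\cap L^p$. ∎

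## 5. Ergodic averages

This section is the standard Calderón transference argument, included for completeness. An operator on $L^p$ is *contractively regular* if it extends to a contraction on $L^p(Y)$ for every Banach space $Y$.

**Corollary 5.** *Let $X$ have martingale cotype $r$, and let $q>r$ and $1<p<\infty$. If $T$ is contractively regular on $L^p(\Omega)$, then*
$$\Big\|\Big(\frac1n\sum_{k=0}^{n-1}T^kf\Big)_{n\ge1}\Big\|_{L^p(V_q)}\lesssim\|f\|_p.$$
*The same bound holds for $\big(\frac1t\int_0^tT_sf\,ds\big)_{t>0}$ whenever $(T_s)$ is a strongly continuous semigroup of such operators.*

*Proof.* On $\mathbb R$, let $R_t=3A_t^{(-1,2)}-2A_t^{(-1,1)}$, where the superscript indicates $K$. Then $R_tF(x)=\frac1t\int_t^{2t}F(x+s)\,ds$. The one-sided averages
$$M_tF(x)=\frac1t\int_0^tF(x+s)\,ds=\sum_{j\ge1}2^{-j}R_{2^{-j}t}F(x)$$
therefore satisfy (1).

Given $\phi:\mathbb Z\to X$, let $F=2\phi(j)$ on each interval $[j+\frac12,j+1)$, and $F=0$ elsewhere. For $x\in[j,j+\frac12]$, we have $M_nF(x)=\frac1n\sum_{k<n}\phi(j+k)$. This proves the corollary for the shift on $\mathbb Z$.

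By the Akcoglu–Peller dilation theorem (see [Pe] and [LX, §3]), $T^k=PU^kJ$ for all $k\ge0$. Here $U$ is invertible on another $L^p$ space, and $P,J,U,U^{-1}$ are contractively regular. Apply the shift estimate to $\phi(j)=\mathbf 1_{\{0\le j<L+N\}}\,U^jJf(\omega)$ and integrate in $\omega$. Since $U$ is isometric on every $L^p(Y)$,
$$L\,\Big\|\Big(\frac1n\sum_{k<n}U^kJf\Big)_{n\le N}\Big\|_{L^p(V_q)}^p\lesssim(L+N)\|f\|_p^p.$$
Take $L=N$, apply $P$, and let $N\to\infty$.

For a semigroup, the averages at finitely many rational times are $L^p$ limits of discrete averages of $T_h$ as $h\to0$. Continuity of the paths and monotone convergence complete the proof. ∎
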